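\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Dissections of Dyson's Ranks for Every Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(a,M;n)$ count the partitions of $n$ whose rank is $a$ modulo $M$. Hickerson and Mortenson wrote the generating function of $N(a,M;n)-p(n)/M$ in terms of Appell--Lerch sums and a theta function. We find a formula for its restriction
\begin{equation*}
D(a,M;d,K):=\sum_{n\equiv d\ (\mathrm{mod}\ K)}\Big(N(a,M;n)-\frac{p(n)}{M}\Big)q^n
\end{equation*}
to an arbitrary arithmetic progression. The theta function is given in closed form as a sum of infinite products, each supported on the progression. Taking $K=M$ gives a dissection of Atkin--Swinnerton-Dyer type for every modulus. It has $O(M^5)$ products of $O(M)$ theta factors, and the order of the number of factors is best possible. A second, determinantal formula shows that $O(M^3)$ products with rational coefficients suffice. We also treat the crank and the $M_2$ rank.
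\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Definitions}

For $0<|q|<1$ we write $(x;q)_n:=\prod_{i=0}^{n-1}(1-q^ix)$ and
\begin{gather*}
j(x;q):=(x;q)_\infty(q/x;q)_\infty(q;q)_\infty=\sum_{r\in\mathbb Z}(-1)^rq^{\binom r2}x^r,\\
j(x_1,\dots,x_s;q):=j(x_1;q)\cdots j(x_s;q),\\
J_{a,m}:=j(q^a;q^m),\qquad \overline J_{a,m}:=j(-q^a;q^m),\qquad J_m:=J_{m,3m}=(q^m;q^m)_\infty .
\end{gather*}
We often use
\begin{equation}
j(q^kx;q)=(-1)^kq^{-\binom k2}x^{-k}j(x;q),\qquad j(q/x;q)=j(x;q).\label{eq:j}
\end{equation}
When $z,xz\notin q^{\mathbb Z}$, the Appell--Lerch sum is
\begin{equation}
m(x,q,z):=\frac1{j(z;q)}\sum_{r\in\mathbb Z}\frac{(-1)^rq^{\binom r2}z^r}{1-q^{r-1}xz}.\label{eq:m}
\end{equation}

A \emph{theta quotient of modulus $K$ and length $\ell$} is a product
\begin{equation*}
c\,q^e\prod_{i=1}^{\ell}j(\zeta_iq^{a_i};q^{b_i})^{\pm1}
\end{equation*}
of nonzero factors, where $c\in\mathbb C$, $e\in\mathbb Z$, the $\zeta_i$ are roots of unity, and the $a_i$ and $b_i>0$ are multiples of $K$. Its expansion is supported on exponents congruent to $e$ modulo $K$. We call it \emph{rational} if $c\in\mathbb Q$ and every $\zeta_i=\pm1$.

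Our identities are between Laurent series in $q$, so in proving them we may take $0<q<1$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. Constants in bounds on numbers and lengths of quotients are absolute.

\section{Introduction}

Atkin and Swinnerton-Dyer \cite{ASD} proved Dyson's conjectures \cite{D} by dissecting the generating functions of the rank modulo $5$ and $7$. On each residue class they found a multiple of an infinite product, sometimes accompanied by a mock theta function. Such formulas have since been worked out one modulus at a time. In this paper we give one formula that covers every modulus of the rank and every arithmetic progression.

\subsection{Dyson's ranks}

The rank of a partition is obtained by subtracting its number of parts from its largest part, and the empty partition has rank $0$. Let $p(n)$ count the partitions of $n$, let $N(r,n)$ count those of rank $r$, and let $N(a,M;n)$ count those of rank congruent to $a$ modulo $M$. Put
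\begin{equation*}
D(a,M;d,K):=\sum_{\substack{n\ge0\\ n\equiv d\ (\mathrm{mod}\ K)}}\Big(N(a,M;n)-\frac{p(n)}M\Big)q^n ,
\end{equation*}
and write $D(a,M)$ when $K=1$. Our starting point is the following result.

\begin{theorem}[Hickerson and Mortenson {\cite[Main Theorem]{HM2}}]\label{thm:HM}
For $0\le a<M$ one has $D(a,M)=d(a,M,q)+T_{a,M}(q)$, where $d(a,M,q)$ is an explicit expression in Appell--Lerch sums and $T_{a,M}(q)$ is a finite sum of theta quotients.
\end{theorem}

The expression $d(a,M,q)$ is given in twelve cases. One can extract $T_{a,M}$ from the proof, but its summands are not supported on progressions. The theorem therefore locates the mock part of a dissection without providing the products.

\subsection{Known dissections}

After $5$ and $7$, the modulus $11$ was treated by Atkin and Hussain \cite{AH} and Borozenets \cite{Bo}, and the modulus $13$ by O'Brien \cite{OB}. Garvan and Sarma \cite{GS} found identities for $17$ and $19$. Several small composite moduli are also known; see for example \cite{Mo}.

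For general moduli, Bringmann, Ono, Rhoades, and Zagier \cite{BO,BOR,Za} used harmonic weak Maass forms to show that suitable progressions give modular forms. For every prime modulus greater than $3$, Garvan \cite{G2} proved that the pieces of the dissection become modular once explicit mock terms are removed. For the crank, Sarma \cite{Sa} asks for dissection identities modulo primes $p\ge23$.

\subsection{The Main Theorem: a special case}

For $M=K=23$ and $a=0$, our Main Theorem \ref{thm:main} reads
\begin{align*}
D(0,23;d,23)={}&2\,[\,23\mid d\,]\Big(m(q^{782},q^{1587},-1)+q^{-92}m(q^{253},q^{1587},-1)\Big)\\
&+\frac{J_{529}}{J_{23}^{24}}\det\mathbf E_d .
\end{align*}
Here $\mathbf E_d$ is a $23\times23$ matrix whose entries are explicit sums of rational theta quotients of modulus $23$. The theorem also evaluates the last term as an explicit sum of theta quotients, each supported on $d$ modulo $23$.

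\subsection{Results}

The Main Theorem gives such a formula for all $a$, $M$, $d$, and $K$. The case $K=1$ is the decomposition of Theorem \ref{thm:HM}, with one formula in place of twelve and with the theta function written out. When $K=M$, the closed formula has $O(M^5)$ quotients of length $O(M)$, and the same function is also a sum of $O(M^3)$ rational quotients. Theorem \ref{thm:length} shows that the order of the length cannot be reduced. We do not determine the least possible number of quotients. For $M=5$ and $7$, for instance, further theta function identities are needed to collapse our sums to single products.

Two ingredients come from earlier work. Splitting the index of a Lambert series is the method of Atkin and Swinnerton-Dyer, and our Proposition \ref{prop:split} is close to \cite[Theorem 3.9]{HM1}. Dividing by Euler's product through a circulant system goes back to Kolberg \cite{Ko}; compare also \cite{AH}. Together these lead to a determinant, whose direct expansion gives no polynomial bound on the number of products. The closed formula of polynomial size comes from a further step. We regard the reciprocal of Euler's product as a value of a holomorphic theta function in an auxiliary variable, and we expand in partial fractions with respect to that variable.

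Section \ref{sec:tools} contains the two identities on which everything rests. We state the Main Theorem in Section \ref{sec:main}, illustrate it in Section \ref{sec:examples}, and prove it in Section \ref{sec:proof}. Section \ref{sec:sharp} shows that neither the Appell--Lerch sums nor the long products can be avoided. Section \ref{sec:other} deals with the crank and the $M_2$ rank.

\section{The Role of Appell--Lerch Sums and Kronecker's Identity}\label{sec:tools}

We need two classical facts. The second is Kronecker's identity, a special case of Ramanujan's ${}_1\psi_1$ summation.

\begin{proposition}[See \cite{HM1,Zw}]
For generic $x,z_0,z_1$,
\begin{equation}
m(x,q,z_1)-m(x,q,z_0)=\frac{z_0J_1^3\,j(z_1/z_0,\,xz_0z_1;q)}{j(z_0,\,z_1,\,xz_0,\,xz_1;q)}.\label{eq:changez}
\end{equation}
For $|q|<|u|<1$ and nonzero $y\notin q^{\mathbb Z}$,
\begin{equation}
F(u,y;q):=\frac{J_1^3\,j(uy;q)}{j(u,y;q)}=\sum_{r\in\mathbb Z}\frac{u^r}{1-yq^r}.\label{eq:kronecker}
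\end{equation}
\end{proposition}

\subsection{Lambert series}

Let $\kappa$, $L$, $b$ be positive integers with $b<\kappa L$. Assume either that $\kappa$ and $b$ are odd, or that $\kappa=4$ and $b\equiv2\pmod4$. Put
\begin{equation*}
Q:=q^{\kappa L^2},\qquad x=x_b:=(-1)^{L+1}q^{L(\kappa L-b)/2},\qquad L':=L/\gcd(L,2),
\end{equation*}
and define
\begin{align}
S_b&:=\frac12-\frac b{2\kappa L}+\sum_{k\ne0}\frac{(-1)^kq^{k(\kappa k+b)/2}}{1-q^{\kappa Lk}},\label{eq:S}\\
\Theta_{b,0}&:=-\frac1{2\kappa L}\sum_{i=1}^{2\kappa L-2}\frac{J_{\kappa L^2}^3\,j(x,\,x^i,\,x^{i+1};Q)}{j(-1,\,-x,\,-x^i,\,-x^{i+1};Q)},\label{eq:Theta0}\\
\Theta_{b,t}&:=(-1)^tq^{t(\kappa t+b)/2}\,\frac{J_{\kappa L^2}^3\,j(-q^{\kappa Lt},\,-xq^{-\kappa Lt};Q)}{j(-1,\,-x,\,q^{\kappa Lt};Q)}\qquad(0<t<L).\label{eq:Thetat}
\end{align}
No $-x^i$ lies in $Q^{\mathbb Z}$. Indeed, that would require $L$ even, $i$ odd, and $2\kappa L\mid i(\kappa L-b)$, which our assumptions exclude modulo $4$. Hence no denominator vanishes. Each $\Theta_{b,t}$ is a sum of rational theta quotients of modulus $L'$, supported on $t(\kappa t+b)/2$ modulo $L'$.

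\begin{proposition}\label{prop:split}
We have
\begin{align}
j(q^{(\kappa+b)/2};q^\kappa)&=\sum_{t=0}^{L-1}(-1)^tq^{t(\kappa t+b)/2}j(xq^{-\kappa Lt};Q),\label{eq:jsplit}\\
S_b&=j(q^{(\kappa+b)/2};q^\kappa)\,m(x,Q,-1)+\sum_{t=0}^{L-1}\Theta_{b,t}.\label{eq:Ssplit}
\end{align}
\end{proposition}

\begin{proof}
Write $k=Lr+t$ with $0\le t<L$, and put $u=q^{\kappa Lt}$. Then $q^{\kappa Lk}=Q^ru$ and
\begin{equation}
(-1)^kq^{k(\kappa k+b)/2}=(-1)^tq^{t(\kappa t+b)/2}\cdot(-1)^rQ^{\binom{r+1}2}(u/x)^r.\label{eq:index}
\end{equation}
Summing over $k$ and using $j(Qu/x;Q)=j(x/u;Q)$ gives \eqref{eq:jsplit}.

Now let $u$ be generic. Apply \eqref{eq:changez} with base $Q$, $z_0=z$, and $z_1=Qu/x$. By \eqref{eq:j} and \eqref{eq:m},
\begin{equation}
\sum_{r\in\mathbb Z}\frac{(-1)^rQ^{\binom{r+1}2}(u/x)^r}{1-Q^ru}
=j(x/u;Q)\,m(x,Q,z)+\frac{J_{\kappa L^2}^3\,j(uz,\,xz/u;Q)}{j(z,\,xz,\,u;Q)}.\label{eq:lerch}
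\end{equation}
By continuity this holds whenever $u,z,xz\notin Q^{\mathbb Z}$. Take $z=-1$ and $u=q^{\kappa Lt}$ with $0<t<L$. By \eqref{eq:index}, the terms of \eqref{eq:S} with $k\equiv t\pmod L$ add up to
\begin{equation}
(-1)^tq^{t(\kappa t+b)/2}j(xq^{-\kappa Lt};Q)\,m(x,Q,-1)+\Theta_{b,t}.\label{eq:classt}
\end{equation}

Let $U$ be the sum of the terms with $L\mid k$ and $k\ne0$. Put $\lambda(z):=z\frac{d}{dz}\log j(z;Q)$, so that $\lambda(Qz)=\lambda(z)-1$. We have
\begin{equation*}
J_{\kappa L^2}^3/j(u;Q)=1/(1-u)+O(u-1)\qquad(u\to1).
\end{equation*}
Subtracting $1/(1-u)$ from both sides of \eqref{eq:lerch} and letting $u\to1$ therefore gives
\begin{equation*}
U=j(x;Q)\,m(x,Q,z)+\lambda(xz)-\lambda(z).
\end{equation*}
Average this over $z=-x^i$ for $0\le i<2\kappa L$. Since $x^{2\kappa L}=Q^{\kappa L-b}$, the $\lambda$ terms telescope to $-(\kappa L-b)$. Thus
\begin{align*}
\frac12-\frac b{2\kappa L}+U&=\frac{j(x;Q)}{2\kappa L}\sum_{i=0}^{2\kappa L-1}m(x,Q,-x^i)\\
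&=j(x;Q)\,m(x,Q,-1)+\Theta_{b,0},
\end{align*}
where the last step is \eqref{eq:changez} with $z_0=-1$. Adding the expressions \eqref{eq:classt} and using \eqref{eq:jsplit} proves \eqref{eq:Ssplit}.
\end{proof}

\subsection{Reciprocals of products}

Let $\mathcal N$ be a union of residue classes modulo $N_0$, with $0\in\mathcal N$ and $\mathcal N=-\mathcal N$. Put
\begin{equation*}
E:=\prod_{k\in\mathcal N,\ k>0}(1-q^k).
\end{equation*}
For Dyson's rank we take $\mathcal N=\mathbb Z$ and $N_0=1$, so that $E=J_1$. Given $K\ge2$, set
\begin{gather*}
H:=6KN_0,\qquad X:=q^{2H},\qquad I:=\{k\in\mathcal N:0<k<H\},\\
\nu:=(K-1)\sum_{k\in I}k^2,\qquad \gamma:=(K-1)\sum_{k\in I}\binom k2,\\
\Pi(w):=\prod_{k\in I}\frac{j(w^{Kk};X^K)}{j(w^k;X)},\qquad
C:=\frac{J_{\nu,2H\nu}}{\nu\,J_{2H\nu}^3\,J_H}\prod_{k\in I}\frac{J_{2H}}{J_{Kk,2HK}} .
\end{gather*}
In each factor of $\Pi$, the zeros of the denominator are simple and are zeros of the numerator. So $\Pi$ is holomorphic on $\mathbb C^*$. Where $w^k=1$, the $k$-th factor has the value $KJ_{2HK}^3/J_{2H}^3$. For an integer $e$ and a root of unity $\xi$, define
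\begin{equation}
\Omega_e(\xi):=C\,\Pi(\xi)\,(q/\xi)^e\,F\big((q/\xi)^K,\,-X^{e+\gamma};\,X^K\big).\label{eq:Omega}
\end{equation}

\begin{proposition}\label{prop:product}
Each $\Omega_e(\xi)$ is either zero or a theta quotient of modulus $K$ and length $O(H)$, supported on $e$ modulo $K$. The part of $1/E$ supported on $e$ modulo $K$ is
\begin{equation*}
\sum_{\xi^\nu=1}\Omega_e(\xi).
\end{equation*}
\end{proposition}

\begin{proof}
For the first assertion we need only check that $K\mid\nu$. This holds because, for each residue $k_0$ modulo $N_0$,
\begin{equation*}
\sum_{i=0}^{6K-1}(k_0+iN_0)^2=6Kk_0^2+6K(6K-1)k_0N_0+K(6K-1)(12K-1)N_0^2 .
\end{equation*}

By \eqref{eq:j} we have $\Pi(Xw)=X^{-\gamma}w^{-\nu}\Pi(w)$. We claim that
\begin{equation}
\frac{\Pi(w)}{j(w^\nu;X^\nu)}=\frac1{\nu J_{2H\nu}^3}\sum_{\xi^\nu=1}\Pi(\xi)\,F(w/\xi,\,-X^\gamma;X).\label{eq:partial}
\end{equation}
Both sides are multiplied by $-X^{-\gamma}$ under $w\mapsto Xw$. Both have at most simple poles, at the points of $\xi X^{\mathbb Z}$ with $\xi^\nu=1$. At $w=\xi$ both have principal part
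\begin{equation*}
\frac{\Pi(\xi)}{\nu J_{2H\nu}^3}\cdot\frac1{1-w/\xi}.
\end{equation*}
Their difference is therefore a Laurent series $\sum c_rw^r$ on $\mathbb C^*$ with $c_r(X^r+X^{-\gamma})=0$ for every $r$. So it vanishes, which proves \eqref{eq:partial}.

Since $\prod_{k\in I}j(q^k;X)=J_{2H}^{|I|}E/J_H$, we have
\begin{equation*}
\Pi(q)=\frac{J_H}{E}\prod_{k\in I}\frac{J_{Kk,2HK}}{J_{2H}} .
\end{equation*}
Put $w=q$ in \eqref{eq:partial}. As $|X|<|q/\xi|<1$, identity \eqref{eq:kronecker} gives
\begin{equation*}
\frac1E=C\sum_{\xi^\nu=1}\Pi(\xi)\sum_{r\in\mathbb Z}\frac{(q/\xi)^r}{1+X^{r+\gamma}} .
\end{equation*}
Here $C$, $\Pi(\xi)$, and $X$ are series in $q^K$. The part supported on $e$ modulo $K$ thus comes from the indices $r=e+Ks$. Summing over $s$ by \eqref{eq:kronecker}, now with base $X^K$, produces \eqref{eq:Omega}.
\end{proof}

\section{The Main Theorem}\label{sec:main}

Fix integers $0\le a<M$ and $0\le d<K$. Choose a positive integer $L$ such that
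\begin{equation*}
M\mid 3L\qquad\text{and}\qquad K\mid L'=L/\gcd(L,2).
\end{equation*}
We use the notation of Section \ref{sec:tools} with $\kappa=3$ and $E=J_1$. In particular,
\begin{gather*}
Q=q^{3L^2},\qquad x_h=(-1)^{L+1}q^{L(3L-h)/2},\\
\nu=K(K-1)(6K-1)(12K-1).
\end{gather*}
For odd $h$, with all four congruences taken modulo $2M$, put
\begin{equation*}
\epsilon(h):=[h\equiv2a+1]+[h\equiv1-2a]-[h\equiv2a-1]-[h\equiv-1-2a].
\end{equation*}
Unless another range is shown, a sum over $h$ runs over the odd integers $0<h<3L$. For $r$ modulo $K$, define
\begin{align*}
E_r&:=\sum_{\substack{0\le t<L\\ t(3t+1)/2\equiv r}}(-1)^tq^{t(3t+1)/2}j(x_1q^{-3Lt};Q),\\
B_r&:=\sum_h\epsilon(h)\sum_{\substack{0\le t<L\\ t(3t+h)/2\equiv r}}\Theta_{h,t}.
\end{align*}
Let $\mathbf E_d$ be the matrix $(E_{r-s})_{0\le r,s<K}$ with the column $s=d$ replaced by $(B_r)_r$. As usual, $\mu$ is the M\"obius function and $\sigma$ is the sum of divisors.

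\begin{theorem}\label{thm:main}
We have
\begin{equation*}
D(a,M;d,K)=\sum_{h^2\equiv1-24d\ (\mathrm{mod}\ 24K)}\epsilon(h)\Big(\frac{12}h\Big)q^{(1-h^2)/24}\,m(x_h,Q,-1)+T_d,
\end{equation*}
where $T_d$ has the following properties.
\begin{itemize}
\item[(1)] For $K\ge2$,
\begin{equation}
T_d=\sum_h\epsilon(h)\sum_{t=0}^{L-1}\Theta_{h,t}\sum_{\xi^\nu=1}\Omega_{d-t(3t+h)/2}(\xi).\label{eq:closed}
\end{equation}
For $K=1$ the innermost sum is replaced by $1/J_1$.
\item[(2)] For every $K$,
\begin{equation}
T_d=\det\mathbf E_d\cdot\prod_{e\mid K}J_{Ke}^{-\mu(e)\sigma(K/e)}.\label{eq:det}
\end{equation}
\item[(3)] Both formulas expand into theta quotients of modulus $K$, each supported on $d$ modulo $K$. Those from \eqref{eq:det} are rational.
\item[(4)] Let $K=M$ and $L=M\gcd(M,2)$. Then \eqref{eq:closed} consists of $O(M^5)$ quotients of length $O(M)$. Moreover, $T_d$ is a sum of $O(M^3)$ rational theta quotients of modulus $M$, each supported on $d$ modulo $M$.
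\end{itemize}
\end{theorem}

Each Appell--Lerch term is also supported on $d$ modulo $K$. By \eqref{eq:changez}, its argument $-1$ can be changed at the cost of one more product.

\section{Examples of Formulas for $D(a,M;d,K)$}\label{sec:examples}

We take $a=0$ in each example.

\subsection{Case $M=3$, $K=1$}

With $L=1$ only $h=1$ occurs, and $\epsilon(1)=2$. In \eqref{eq:Theta0} the terms $i=1$ and $i=4$ are equal, and the others vanish. We obtain
\begin{equation*}
D(0,3)=2m(q,q^3,-1)-\frac23\cdot\frac{J_1^2J_3^3}{\overline J_{0,3}\overline J_{1,3}^3}
=2m(q,q^3,-1)-\frac{J_1^5J_6}{3J_2^3J_3^2},
\end{equation*}
in agreement with \cite{HM2}.

\subsection{Case $M=9$, $K=3$}

With $L=3$ only $h=1$ contributes. We have
\begin{gather*}
E_0=J_{12,27},\qquad E_1=-qJ_{6,27},\qquad E_2=-q^2J_{3,27},\qquad B_0=2\Theta_{1,0},\\
B_1=2q\,\frac{J_{27}^3\overline J_{6,27}\overline J_{9,27}}{J_9\overline J_{0,27}\overline J_{12,27}},\qquad
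B_2=-2q^2\,\frac{J_{27}^3\overline J_{3,27}\overline J_{9,27}}{J_9\overline J_{0,27}\overline J_{12,27}}.
\end{gather*}
Hence $D(0,9;d,3)=2[d=0]\,m(q^{12},q^{27},-1)+T_d$, where
\begin{equation*}
T_d=\frac{J_9}{J_3^4}\Big(B_d(E_0^2-E_1E_2)+B_{d-1}(E_2^2-E_0E_1)+B_{d-2}(E_1^2-E_0E_2)\Big).
\end{equation*}

\subsection{Case $M=K=23$}

With $L=23$ we have $\epsilon(h)=2,-2,2$ at $h=1,45,47$, and $\epsilon(h)=0$ for the other $h$. The values $1$ and $47$ give the Appell--Lerch sums displayed in the introduction. The value $45$ is divisible by $3$ and contributes only to $T_d$.

\section{Proof of the Main Theorem}\label{section:proof}\label{sec:proof}

\subsection{Reduction to Lambert series}

For $r\ge1$, Atkin and Swinnerton-Dyer \cite{ASD} proved that
\begin{equation*}
\sum_{n\ge0}N(r,n)q^n=\frac1{J_1}\sum_{k\ge1}(-1)^{k-1}q^{k(3k-1)/2+rk}(1-q^k).
\end{equation*}
Summing over $r>h/2$, where $h$ is odd and positive, gives
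\begin{equation}
\sum_{n\ge0}\sum_{r>h/2}N(r,n)q^n=-\frac1{J_1}\sum_{k\ge1}(-1)^kq^{k(3k+h)/2}.\label{eq:tail}
\end{equation}
Put $c(r):=[r\equiv a\ (\mathrm{mod}\ M)]$ and $\delta(h):=c(\frac{h-1}2)-c(\frac{h+1}2)$. Then $\epsilon(h)=\delta(h)-\delta(-h)$, and for $r\ge1$
\begin{equation*}
c(r)+c(-r)-2c(0)=-\sum_{0<h<2r}\epsilon(h).
\end{equation*}
Here and below $h$ is odd. Since $N(-r,n)=N(r,n)$, equation \eqref{eq:tail} yields
\begin{equation}
J_1D(a,M)=c(0)-\frac1M+\sum_{h>0}\epsilon(h)\sum_{k\ge1}(-1)^kq^{k(3k+h)/2}.\label{eq:double}
\end{equation}

For $0<h<3L$, pairing $k$ with $-k$ in \eqref{eq:S} gives
\begin{equation*}
S_h=\frac12-\frac h{6L}+\sum_{k\ge1}(-1)^k\,\frac{q^{k(3k+h)/2}-q^{k(3k+6L-h)/2}}{1-q^{3Lk}} .
\end{equation*}
The function $\epsilon$ is odd and has period $6L$. The nonconstant terms of \eqref{eq:double} therefore agree with those of $\sum_{0<h<3L}\epsilon(h)S_h$. The constant terms agree as well, because summation by parts gives
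\begin{align*}
\sum_{0<h<3L}\epsilon(h)\Big(\frac12-\frac h{6L}\Big)
&=\sum_{0<h<6L}\delta(h)\Big(\frac12-\frac h{6L}\Big)\\
&=c(0)-\frac1{3L}\sum_{r=0}^{3L-1}c(r)=c(0)-\frac1M .
\end{align*}
Thus
\begin{equation}
J_1D(a,M)=\sum_h\epsilon(h)S_h.\label{eq:DS}
\end{equation}

By \eqref{eq:j}, the function $j(q^{(3+h)/2};q^3)$ vanishes when $3\mid h$, and otherwise equals $(\frac{12}h)q^{(1-h^2)/24}J_1$. Proposition \ref{prop:split} now gives
\begin{equation}
D(a,M)=\sum_{3\nmid h}\epsilon(h)\Big(\frac{12}h\Big)q^{(1-h^2)/24}m(x_h,Q,-1)+T,\label{eq:undissected}
\end{equation}
where
\begin{equation*}
T:=\frac1{J_1}\sum_h\epsilon(h)\sum_{t=0}^{L-1}\Theta_{h,t}.
\end{equation*}
Each $m(x_h,Q,-1)$ is a series in $q^K$. Restricting \eqref{eq:undissected} to $d$ modulo $K$ proves the first display of the theorem, with $T_d$ the restriction of $T$.

\subsection{The two formulas}

Since $\Theta_{h,t}$ is supported on $t(3t+h)/2$ modulo $K$, part (1) follows from Proposition \ref{prop:product}.

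By \eqref{eq:jsplit} with $b=1$, the series $E_r$ is the part of $J_1$ supported on $r$ modulo $K$. Dissecting $J_1T=\sum_rB_r$ therefore gives
\begin{equation*}
\sum_{s=0}^{K-1}E_{r-s}T_s=B_r\qquad(0\le r<K).
\end{equation*}
This circulant system has determinant $\prod_{\zeta^K=1}\sum_r\zeta^rE_r=\prod_{\zeta^K=1}(\zeta q;\zeta q)_\infty$. If $g=\gcd(i,K)$, then $\prod_\zeta(1-\zeta^iq^i)=(1-q^{iK/g})^g$. So the determinant equals
\begin{equation*}
\prod_{g\mid K}\ \prod_{\substack{i\ge1\\ \gcd(i,K/g)=1}}(1-q^{Ki})^g
=\prod_{g\mid K}\prod_{e\mid K/g}J_{Ke}^{g\mu(e)}
=\prod_{e\mid K}J_{Ke}^{\mu(e)\sigma(K/e)} .
\end{equation*}
Cramer's rule proves part (2).

Part (3) is clear for \eqref{eq:closed}. In \eqref{eq:det}, the term belonging to a permutation $\pi$ is supported on
\begin{equation*}
\pi(d)+\sum_{s\ne d}(\pi(s)-s)\equiv d\pmod K,
\end{equation*}
and every entry is a sum of rational theta quotients of modulus $K$.

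\subsection{The number of products}

Let $K=M$ and $L=M\gcd(M,2)$. At most twelve values of $h$ have $\epsilon(h)\ne0$. Each contributes fewer than $7L$ quotients through \eqref{eq:Theta0} and \eqref{eq:Thetat}. Since $\nu<72M^4$ and $H=6M$, the first assertion of (4) follows.

For the second, expand $\det\mathbf E_d$ completely. Up to a rational constant, every nonzero term $G$ is the product of $M-1$ summands of the $E_r$ and one quotient from \eqref{eq:Theta0} or \eqref{eq:Thetat}. We show that these $G$ span a space of dimension $O(M^3)$.

Put $q=e^{2\pi i\tau/M}$, so that $Q=e^{2\pi iN\tau}$ with $N=3M$ or $N=12M$. For $\beta\in\frac1N\mathbb Z$, normalise the theta functions by
\begin{equation}
\theta^\pm_\beta:=Q^{(\beta-1/2)^2/2}j(\pm Q^\beta;Q)=\sum_{r\in\mathbb Z}(\mp1)^rQ^{(r+\beta-1/2)^2/2},\label{eq:normal}
\end{equation}
and let $\eta_N:=Q^{1/24}(Q;Q)_\infty$. We use two standard facts.
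\begin{itemize}
\item The unary theta series $\theta_\beta^\pm$ and $\eta_N$ are holomorphic modular forms of weight $1/2$, with a common multiplier system, on $\Gamma(c_0N)$ for an absolute constant $c_0$; see \cite[Section 2]{Sh}.
\item If $\theta_\beta^\pm\ne0$, then $\eta_N^3/\theta_\beta^\pm$ is holomorphic, including at the cusps. Indeed, as functions of $N\tau$, the theta constants with rational characteristics are permuted by $\mathrm{SL}_2(\mathbb Z)$ up to automorphy factors. Each nonzero one has no zeros in the upper half-plane and has order at most $1/8$ in $Q$.
\end{itemize}

Each summand of $E_r$, multiplied by $q^{1/24}$, has the form \eqref{eq:normal} up to sign. Each quotient in \eqref{eq:Theta0} and \eqref{eq:Thetat} is a constant times $\eta_N^3$ times a quotient of functions \eqref{eq:normal}, with no further power of $q$. For \eqref{eq:Theta0} this is immediate. For \eqref{eq:Thetat}, put $s=t/L$ and $\alpha=\frac12-\frac h{6L}$. The normalising exponents of $Q$ add up to
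\begin{equation*}
\tfrac12\big(\alpha-s-\tfrac12\big)^2-\tfrac12\big(\alpha-\tfrac12\big)^2=\frac{t(3t+h)}{6L^2},
\end{equation*}
which accounts exactly for the factor $q^{t(3t+h)/2}$.

Each of these quotients has weight $1$ and at most four theta functions in its denominator. Consequently
\begin{equation*}
G^*:=q^{(M-1)/24}\eta_N^9\,G
\end{equation*}
is a holomorphic modular form of weight $(M+10)/2$ on $\Gamma(c_0N)$, with a multiplier system independent of $G$. Every $G$ is supported on $d$ modulo $M$, so $\tau\mapsto\tau+1$ multiplies all the $G^*$ by the same root of unity. This translation and $\Gamma(c_0N)$ generate $\Gamma_1(c_0N)$. The $G^*$ thus lie in a single space of forms on that group. By the valence formula its dimension is at most
\begin{equation*}
1+\frac{M+10}{24}\,[\mathrm{SL}_2(\mathbb Z):\Gamma_1(c_0N)]=O(M^3).
\end{equation*}
Choose a basis of their span from among the $G$. They have rational Fourier coefficients, so $\det\mathbf E_d$ is a rational linear combination of this basis. Together with \eqref{eq:det}, this completes the proof.\qed

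\section{On the Shape of Dyson's Rank-Differences}\label{section:sharp}\label{sec:sharp}

The quotients in \eqref{eq:closed} grow longer with $M$. This happens in every formula of this kind, whichever Appell--Lerch sums it uses.

\begin{theorem}\label{thm:length}
Let $M\ge26$. Suppose that every $D(a,M;d,M)$ is written as a finite sum of theta quotients of modulus $M$ and terms $c\,q^em(\zeta q^u,q^v,\zeta'q^w)$, where $\zeta,\zeta'$ are roots of unity and $u$, $v>0$, $w$ are multiples of $M$. Then one of the theta quotients has length greater than $M/18$.
\end{theorem}

\begin{proof}
Let $q=\exp(-t)$ with $t\to0^+$, and let $\omega=e^{2\pi i/M}$. The Durfee square expansion of the rank generating function gives
\begin{equation*}
\sum_{a,d}\omega^aD(a,M;d,M)=\sum_{n\ge0}\frac{q^{n^2}}{|(\omega q;q)_n|^2}.
\end{equation*}
All terms on the right are positive. For $i\le1/(4t)$ we have
\begin{equation*}
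|1-\omega q^i|\le2\pi/M+it\le1/2 .
\end{equation*}
The term $n=\lfloor1/(4t)\rfloor$ alone is therefore at least $\exp((\rho+o(1))/t)$, where
\begin{equation*}
\rho:=\tfrac14\log4-\tfrac1{16}>0.28 .
\end{equation*}

On the other hand, Poisson summation shows that a nonzero theta factor with $0\le\phi<1$ satisfies
\begin{equation*}
\log|j(e^{2\pi i\phi}q^u;q^v)|=-\frac{2\pi^2(\phi-1/2)^2+o(1)}{vt}.
\end{equation*}
A quotient of modulus $M$ and length $\ell$ thus has absolute value at most
\begin{equation*}
\exp\big((\pi^2\ell/(2M)+o(1))/t\big).
\end{equation*}
The series in \eqref{eq:m} is bounded by a power of $1/t$, so each Appell--Lerch term obeys the same bound with $\ell=1$. Since $\pi^2/(2M)<\rho$, some quotient must have $\ell\ge2\rho M/\pi^2>M/18$.
\end{proof}

The Main Theorem also shows exactly when the Appell--Lerch sums are absent. Zagier \cite{Za} proved the sufficiency below under the slightly stronger condition obtained by deleting ``$M\nmid h$''. The necessity is a standard application of Zwegers' theory.

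\begin{theorem}
Let $M\ge2$. Then $q^{-1/24}D(a,M;d,K)$ is a weakly holomorphic modular form of weight $1/2$ on a congruence subgroup if and only if there is no integer $h$ with
\begin{equation}
h\equiv2a\pm1\ (\mathrm{mod}\ 2M),\qquad M\nmid h,\qquad h^2\equiv1-24d\ (\mathrm{mod}\ 24K).\label{eq:criterion}
\end{equation}
\end{theorem}

\begin{proof}
We have $\epsilon(h)\ne0$ precisely when exactly one of $(h\pm1)/2$ is congruent to $a$ or $-a$ modulo $M$. Equivalently, one of $\pm h$ satisfies the first two conditions in \eqref{eq:criterion}. The third condition is invariant under $h\mapsto-h$ and $h\mapsto h+6L$. Hence \eqref{eq:criterion} is soluble exactly when an Appell--Lerch sum appears in Theorem \ref{thm:main}.

The calculation following \eqref{eq:normal} shows, for any $L$, that $q^{-1/24}T$ is weakly holomorphic of weight $1/2$. So is its restriction $q^{-1/24}T_d$. This proves sufficiency.

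By \cite[Chapter 1]{Zw}, the series $q^{-h^2/24}m(x_h,Q,-1)$ becomes a harmonic weak Maass form of weight $1/2$ on adding a nonzero multiple of the non-holomorphic Eichler integral of
\begin{equation*}
\sum_{r\in\mathbb Z}(-1)^{Lr}(h+6Lr)\,q^{(h+6Lr)^2/24}.
\end{equation*}
For $0<h<3L$ these cusp forms have distinct leading exponents. Suppose that an Appell--Lerch sum appears and that $q^{-1/24}D(a,M;d,K)$ is modular. Then the Eichler integral of a nonzero cusp form is itself a harmonic weak Maass form. It grows exponentially at no cusp. The pairing formula of \cite[Proposition 3.5]{BF} then makes the Petersson norm of the cusp form zero, a contradiction.
\end{proof}

\section{On the Crank and the $M_2$ Rank}\label{sec:other}

The derivation of \eqref{eq:DS} used only the symmetry of the rank, the generating function $1/J_1$ of $p(n)$, and \eqref{eq:tail}. Two other statistics have the corresponding properties. Throughout this section $K\ge2$.

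Let $D_C(a,M;d,K)$ be the deviation for the crank of Andrews and Garvan \cite{AG}, with the usual convention at $n=1$. By \cite{AG,G1}, equation \eqref{eq:tail} holds for the crank with the exponent $k(k+h)/2$. So \eqref{eq:DS} holds with $\kappa=1$ and $M\mid L$, the sum being over odd $0<h<L$. Since $j(q^{(1+h)/2};q)=0$, Propositions \ref{prop:split} and \ref{prop:product} give crank dissections for all moduli.

\begin{theorem}
Suppose that $M\mid L$ and $K\mid L'$. With $\kappa=1$ and $E=J_1$,
\begin{equation*}
D_C(a,M;d,K)=\sum_{\substack{0<h<L\\ h\ \mathrm{odd}}}\epsilon(h)\sum_{t=0}^{L-1}\Theta_{h,t}\sum_{\xi^\nu=1}\Omega_{d-t(t+h)/2}(\xi).
\end{equation*}
\end{theorem}

Finally, let $D_2(a,M;d,K)$ be the deviation for the $M_2$ rank of partitions without repeated odd parts. These partitions have generating function $1/J_{1,4}$. By \cite{LO}, the right-hand side of \eqref{eq:tail} becomes
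\begin{equation*}
-\frac1{J_{1,4}}\sum_{k\ge1}(-1)^kq^{k(2k+h)} .
\end{equation*}
Hence $J_{1,4}D_2(a,M;0,1)=\sum\epsilon(h)S_{2h}$, where $\kappa=4$, $M\mid2L$, and the sum is over odd $0<h<2L$. By \eqref{eq:j} we have $j(q^{2+h};q^4)=(\frac2h)q^{(1-h^2)/8}J_{1,4}$. Moreover, $x_{2h}$ is $\pm$ a power of $q^L$. We apply Proposition \ref{prop:split}, and then Proposition \ref{prop:product} with $N_0=4$ and $\mathcal N=\{k:k\not\equiv2\ (\mathrm{mod}\ 4)\}$.

\begin{theorem}
Suppose that $M\mid2L$ and $K\mid L$. With $\kappa=4$, $E=J_{1,4}$, and $h$ running over the odd integers $0<h<2L$,
\begin{align*}
D_2(a,M;d,K)={}&\sum_{h^2\equiv1-8d\ (\mathrm{mod}\ 8K)}\epsilon(h)\Big(\frac2h\Big)q^{(1-h^2)/8}\,m(x_{2h},q^{4L^2},-1)\\
&+\sum_h\epsilon(h)\sum_{t=0}^{L-1}\Theta_{2h,t}\sum_{\xi^\nu=1}\Omega_{d-t(2t+h)}(\xi).
\end{align*}
\end{theorem}

\end{document}
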